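\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{The best constant in the upper density theorem\\ for Hausdorff measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of finite $s$-dimensional Hausdorff measure has upper density at least $2^{-s}$ at almost all of its points. This constant is known to be sharp for $s\le 1$. We prove that for every $s>0$ it is attained by a compact subset of a Euclidean space. In a fixed $\R^n$, $n\ge2$, it is attained exactly when $s$ does not exceed a threshold, which is $1$ in the plane, $2$ in $\R^3$, and lies between $2\sqrt n-4$ and $2.3\sqrt n$ in general. For $3\sqrt n\le s<n$ the best constant is $2^{-s}\exp(cs^2/n)$, with $c$ between two positive absolute constants.
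\end{abstract}

\section{Introduction}

Let $\Ha^s$ be the $s$-dimensional Hausdorff measure in $\R^n$, $0<s<n$. An $s$-set is an $\Ha^s$ measurable set $A$ with $0<\Ha^s(A)<\infty$, and its upper density at $x$ is
$$\Theta^{*s}(A,x)=\limsup_{r\to0}\frac{\Ha^s(A\cap B(x,r))}{(2r)^s}.$$
The upper density theorem, see \cite{F}, 2.10.19, or \cite{M1}, Theorem 6.2, says that
\begin{equation}\label{classical}
2^{-s}\le\Theta^{*s}(A,x)\le1\quad\text{for $\Ha^s$ almost all }x\in A.
\end{equation}
For $1$-sets in the plane these inequalities and the study of their extreme cases go back to Besicovitch \cite{B}; see also Dickinson \cite{D}. The lower bound is known to be sharp when $s\le1$. For $s>1$ the best constant has remained unknown, as Mattila records in his survey \cite{M3}, Section 2.2. In this paper we show that it is $2^{-s}$ for every $s$, and we describe how it improves when the ambient dimension is fixed.

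Let $\sigma(s,n)$ be the largest number that can replace $2^{-s}$ in \eqref{classical} for all $s$-sets $A\subset\R^n$. We prove in Theorem \ref{formula} that some compact $s$-set has upper density $\sigma(s,n)$ almost everywhere, and that $2^s\sigma(s,n)$ is the least possible Frostman constant of a probability measure whose support has diameter at most one. Applied to complex projective spaces (Example \ref{proj}), this gives
\begin{equation}\label{mainA}
\sigma(s,n)=2^{-s}\quad\text{whenever}\quad n\ge\lceil s/2\rceil\,(\lceil s/2\rceil+2).
\end{equation}
For instance, there is a compact $2$-set in $\R^3$ with upper density $1/4$ almost everywhere.

The quadratic growth of $n$ in \eqref{mainA} is necessary. Using Theorems \ref{low} and \ref{variance} we show that for $n\ge2$ there is a number $s_n$ such that $\sigma(s,n)=2^{-s}$ if and only if $s\le s_n$, and that
\begin{equation}\label{mainB}
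s_2=1,\qquad s_3=2,\qquad 2\lfloor\sqrt{n+1}\rfloor-2\le s_n\le\min\Big\{\frac{n+1}2,\ 2.3\sqrt n\Big\}.
\end{equation}
For larger $s$, Theorem \ref{gauss} and Example \ref{product} determine the gain over \eqref{classical} up to an absolute factor in the exponent:
\begin{equation}\label{mainC}
e^{s^2/(36n)}\le 2^s\sigma(s,n)\le e^{4s^2/n}\quad\text{for}\quad 3\sqrt n\le s<n.
\end{equation}
We do not find the exact value of $s_n$ for $n\ge4$, nor a closed expression for $\sigma(s,n)$ when $s>s_n$.

As in the classical planar examples, our extremal sets are obtained by repeatedly replacing a ball with many tiny, well separated balls. The difficulty is to produce such configurations from an arbitrary measure with almost no loss in the Frostman constant. Convolution is not enough, because a ball centred off the support may be heavier than every ball of the same radius centred on it. We instead move a small fixed proportion of the mass into holes of the support, and repeat this at many widely separated scales.

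Besicovitch's $1/2$-problem is a different question, concerning lower densities of purely unrectifiable sets; see \cite{C} for references and examples in higher dimensions. Here we consider only upper densities.

\section{Preliminaries}

We always assume $0<s<n$. The ball $B(x,r)$ is closed, $\mathcal L^n$ is Lebesgue measure, and $\mu|_A$ is the restriction of a measure $\mu$ to $A$. Hausdorff measure is normalized by
$$\Ha^s(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\diam(U_i)^s: A\subset\bigcup_iU_i,\ \diam(U_i)<\delta\Big\},$$
where the sets $U_i$ may be taken closed.

For a non-zero finite Borel measure $\nu$ on $\R^n$ we define its Frostman constant by
$$M_s(\nu)=\sup\Big\{\frac{\nu(B(x,r))}{r^s}: x\in\spt\nu,\ r>0\Big\}.$$
It is essential that the centres lie in the support. For all bounded Borel sets $U$ we have
\begin{equation}\label{mass}
\nu(U)\le M_s(\nu)\diam(U)^s,\quad\text{and hence}\quad \nu(\R^n)\le M_s(\nu)\Ha^s(\spt\nu),
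\end{equation}
provided $M_s(\nu)<\infty$. Let $\mathcal P_n$ be the set of Borel probability measures $\nu$ on $\R^n$ with $\diam(\spt\nu)\le1$, and put
$$M(s,n)=\inf_{\nu\in\mathcal P_n}M_s(\nu).$$
For $\nu\in\mathcal P_n$ only the radii $r\le1$ matter in the definition of $M_s(\nu)$. Thus $M(s,n)$ is non-decreasing in $s$. It is clearly non-increasing in $n$. Moreover,
\begin{equation}\label{trivial}
1\le M(s,n)\le2^s.
\end{equation}
The first inequality follows by taking $r=1$. For the second, normalized Lebesgue measure on $B(0,1/2)$ satisfies $\nu(B(x,r))\le\min\{1,(2r)^n\}\le(2r)^s$.

\begin{lemma}\label{compact}
The infimum defining $M(s,n)$ is attained, and $M(s,n)$ is lower semicontinuous in $s$.
\end{lemma}

\begin{proof}
Let $s_j\to s$ and $\nu_j\in\mathcal P_n$ be such that $M_{s_j}(\nu_j)$ has a limit $a$. After translating the measures and passing to a subsequence, we may assume that they converge weakly to a probability measure $\nu$. Each $x\in\spt\nu$ is a limit of points $x_j\in\spt\nu_j$. Hence $\nu\in\mathcal P_n$, and for $R>r$,
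$$\nu(B(x,r))\le\liminf_{j\to\infty}\nu_j(B(x_j,R))\le aR^s.$$
So $M_s(\nu)\le a$, which gives both assertions.
\end{proof}

In the proof of Theorem \ref{low} we use the following result of Mattila and Sj\"olin \cite{MS}; see also \cite{M2}, Chapter 4.

\begin{theorem}\label{MS}
Let $n\ge2$ and let $\nu$ be a finite Borel measure on $\R^n$ with compact support. Suppose that $\iint|x-y|^{-t}\,d\nu x\,d\nu y<\infty$ for some $t>(n+1)/2$. Then the image of $\nu\times\nu$ under $(x,y)\mapsto|x-y|$ has a continuous density on $(0,\infty)$.
\end{theorem}

\section{The theorems}

\begin{theorem}\label{formula}
For $0<s<n$,
$$\sigma(s,n)=2^{-s}M(s,n).$$
Moreover, there is a compact $s$-set $F\subset\R^n$ such that $\Theta^{*s}(F,x)\le\sigma(s,n)$ for all $x\in F$, with equality for $\Ha^s$ almost all $x\in F$.
\end{theorem}

\begin{proof}
Write $M=M(s,n)$. The first step proves $\sigma(s,n)\ge2^{-s}M$, and the remaining steps construct $F$.

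\medskip
\emph{Step 1: the lower bound.}
Suppose that an $s$-set $A$ has upper density less than $2^{-s}M$ on a subset of positive measure. Then there are $0<t<M$ and $r_0>0$ such that the closed set
$$G=\{x\in\R^n:\Ha^s(A\cap B(x,r))\le tr^s\text{ for all }0<r<r_0\}$$
satisfies $\Ha^s(A\cap G)>0$. Let $\mu=\Ha^s|_{A\cap G}$. Consider a closed set $U$ with $\mu(U)>0$ and $d=\diam(U)<r_0$. Then $d>0$, and the image $\nu$ of $\mu(U)^{-1}\mu|_U$ under $x\mapsto x/d$ belongs to $\mathcal P_n$. Since $\spt\mu\subset G$,
$$M\le M_s(\nu)\le td^s/\mu(U).$$
Thus $\mu(U)\le(t/M)\diam(U)^s$ for every closed set $U$ of diameter less than $r_0$. Summing over coverings gives $\Ha^s(A\cap G)\le(t/M)\Ha^s(A\cap G)$, which is impossible.

\medskip
\emph{Step 2: moving mass at one scale.}
By Lemma \ref{compact} we can fix $\nu\in\mathcal P_n$ with $M_s(\nu)=M$. Let $0<\epsilon<1/2$. Since $s<n$, there is an integer $N\ge2$ with
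\begin{equation}\label{N}
M(24\sqrt n/\epsilon^2)^sN^{s-n}\le\epsilon.
\end{equation}
Put $\delta=N^{-n}$. We claim that for every non-zero measure $\mu\le\nu$ and every $\eta>0$ there are a measure $\mu'\le\mu$ and a compactly supported measure $\alpha$, with bounded density with respect to $\mathcal L^n$, such that:
\begin{itemize}
\item[(a)] $\alpha(\R^n)=\delta\mu(\R^n)$ and $\mu'(\R^n)=(1-\delta)\mu(\R^n)$;
\item[(b)] $(\mu'+\alpha)(B(y,r))\le\mu(B(y,r+\eta))$ for all $y\in\R^n$ and $r>0$;
\item[(c)] $\alpha(B(y,r))\le\epsilon r^s$ for all $y\in\R^n$ and $r>0$;
\item[(d)] for every $x'\in\spt\alpha$ there is $x\in\spt\mu'$ with $|x-x'|\le\eta$ and
$$|y-x'|\ge(1-\epsilon)^2|y-x|\quad\text{for all }y\in\spt\mu'.$$
\end{itemize}

Partition $\R^n$ into half-open cubes of side $\ell=\eta/(3\sqrt n)$, and let $Q$ run through the finitely many cubes with $\mu(Q)>0$. Divide each $Q$ into $N^n$ congruent half-open cubes and choose one of them, $Q'$, with $\mu(Q')\le\delta\mu(Q)$. Set
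$$\mu'=\sum_Q\frac{(1-\delta)\mu(Q)}{\mu(Q\setminus Q')}\,\mu|_{Q\setminus Q'}.$$
The coefficients are at most one, so $\mu'\le\mu$.

To place the missing mass we use touching points, a standard device in density problems; see for example \cite{L}. Let $z_Q$ be the centre of $Q'$, let $x_Q$ be a point of $\spt\mu'$ nearest to $z_Q$, and put $R_Q=|z_Q-x_Q|$. As $\mu'(Q')=0<\mu'(Q)$, we have $\ell/(2N)\le R_Q\le\eta/3$. Define
$$w_Q=(1-\epsilon)x_Q+\epsilon z_Q,\qquad\rho=\frac{\epsilon^2\ell}{2N},\qquad\alpha=\sum_Q\delta\mu(Q)\lambda_Q,$$
where $\lambda_Q$ is normalized Lebesgue measure on $B(w_Q,\rho)$. Then (a) holds.

Since $\rho\le\epsilon^2R_Q$, the ball $B(w_Q,\rho)$ lies in $B(z_Q,R_Q)\cap B(x_Q,R_Q)$. In particular $Q\cup B(w_Q,\rho)$ has diameter at most $\eta$. This set carries the part of $\mu'+\alpha$ coming from $Q$, whose mass is $\mu(Q)$. If it meets $B(y,r)$, then $Q\subset B(y,r+\eta)$. This proves (b). Together with \eqref{mass} and $\rho\le\eta$, the same observation gives
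\begin{align*}
\alpha(B(y,r))&\le\delta\mu(B(y,r+\eta))\min\{1,(r/\rho)^n\}\\
&\le\delta M2^s(r+\eta)^s\min\{1,(r/\rho)^s\}\le\delta M(4\eta/\rho)^sr^s.
\end{align*}
As $4\eta/\rho=24\sqrt nN/\epsilon^2$, (c) follows from \eqref{N}.

Finally, for $y\in\spt\mu'$ we have $|y-z_Q|\ge R_Q$, and therefore
\begin{align*}
|y-w_Q|^2&=(1-\epsilon)|y-x_Q|^2+\epsilon|y-z_Q|^2-\epsilon(1-\epsilon)R_Q^2\\
&\ge(1-\epsilon)|y-x_Q|^2+\epsilon^2R_Q^2.
\end{align*}
Hence $\rho\le\epsilon|y-w_Q|$, and for $x'\in B(w_Q,\rho)$,
$$|y-x'|\ge(1-\epsilon)|y-w_Q|\ge(1-\epsilon)^2|y-x_Q|.$$
So (d) holds with $x=x_Q$.

\medskip
\emph{Step 3: moving mass at many scales.}
Let $M'>M$. We show that there are $\nu'\in\mathcal P_n$ and $\Lambda<\infty$ with
\begin{equation}\label{smooth}
\diam(\spt\nu')<1,\qquad M_s(\nu')<M',\qquad\nu'\le\Lambda\mathcal L^n.
\end{equation}
With $\epsilon$ and $\delta$ as above, choose $L$ such that $(1-\delta)^L\le\epsilon$. Start with $\mu_0=\nu$, $r_0=\infty$ and $\eta_1=\epsilon$. For $l=1,\dots,L$, apply Step 2 to $\mu_{l-1}$ and $\eta_l$, and call the resulting measures $\mu_l$ and $\alpha_l$. Since $\alpha_1,\dots,\alpha_l$ have bounded densities and $s<n$, we can choose $0<r_l<r_{l-1}$ such that
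\begin{equation}\label{old}
(\alpha_1+\dots+\alpha_l)(B(y,r))\le\epsilon r^s\quad\text{for }y\in\R^n,\ 0<r\le r_l.
\end{equation}
Then put $\eta_{l+1}=\frac12\min\{\eta_l,\epsilon r_l\}$. These choices ensure that $\sum_{i>l}\eta_i\le\epsilon r_l$.

Let $\beta=\alpha_1+\dots+\alpha_L$. By (a) and (d),
$$\beta(\R^n)\ge1-\epsilon\quad\text{and}\quad\diam(\spt\beta)\le1+2\epsilon.$$
To estimate $M_s(\beta)$, take $x'\in\spt\alpha_j$ and $r>0$. If $r\le r_L$, then $\beta(B(x',r))\le\epsilon r^s$ by \eqref{old}. Otherwise $r_l<r\le r_{l-1}$ for some $1\le l\le L$. We use \eqref{old} for $\alpha_1+\dots+\alpha_{l-1}$ and (c) for $\alpha_l$. For the remaining terms we apply (b) at the stages $L,L-1,\dots,l+1$, in this order. The result is
\begin{equation}\label{split}
\beta(B(x',r))\le2\epsilon r^s+\mu_l\Big(B\Big(x',r+\sum_{i>l}\eta_i\Big)\Big)\le2\epsilon r^s+\mu_l(B(x',(1+\epsilon)r)).
\end{equation}
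Let $x\in\spt\mu_j\subset\spt\nu$ be the point given by (d) at stage $j$. Then
$$\spt\mu_l\cap B(x',(1+\epsilon)r)\subset B(x,(1-\epsilon)^{-3}r).$$
For $j\le l$ this follows from (d), because $\spt\mu_l\subset\spt\mu_j$. For $j>l$ it follows from $|x-x'|\le\eta_j\le\epsilon r$. Since $\mu_l\le\nu$, we conclude from \eqref{split} that
$$M_s(\beta)\le2\epsilon+(1-\epsilon)^{-3s}M.$$
Let $\nu'$ be the image of $\beta/\beta(\R^n)$ under $x\mapsto x/(1+3\epsilon)$. Then $M_s(\nu')\le(1+3\epsilon)^s(1-\epsilon)^{-1}M_s(\beta)$, and \eqref{smooth} holds if $\epsilon$ was chosen small enough.

\medskip
\emph{Step 4: a finite configuration.}
Given $M'>M$, we find finitely many disjoint balls $B_i=B(z_i,\rho_i)\subset B(0,1)$, with $0<\rho_i\le1/2$, such that
\begin{equation}\label{conf1}
\sum_i\rho_i^s=1,\qquad\diam\Big(\bigcup_iB_i\Big)\le1,
\end{equation}
and such that, whenever $x\in\bigcup_iB_i$ and $B(x,r)$ meets at least two of the balls,
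\begin{equation}\label{conf2}
\sum_{i:\,B_i\cap B(x,r)\ne\emptyset}\rho_i^s\le M'r^s.
\end{equation}

Take $\nu'$ as in \eqref{smooth} and partition $\R^n$ into half-open cubes of a small side $h$. Let $Q_i$ be those with $\nu'(Q_i)>0$, let $z_i$ be the centre of $Q_i$, and put $\rho_i=\nu'(Q_i)^{1/s}$. For small $h$ we have $\rho_i\le\Lambda^{1/s}h^{n/s}\le h/4$. Then $B_i\subset Q_i$, the balls are at distance at least $h/2$ from each other, and \eqref{conf1} holds.

In \eqref{conf2} we necessarily have $r\ge h/2$. The cubes $Q_i$ occurring in the sum lie in $B(x,r+\sqrt nh)$, and $x$ is within distance $\sqrt nh$ of $\spt\nu'$. So the sum is at most
$$\min\big\{\Lambda(2+4\sqrt n)^nr^n,\ M_s(\nu')(r+2\sqrt nh)^s\big\}.$$
For small $h$, the first expression is at most $M'r^s$ when $r\le\sqrt h$, and the second is at most $M'r^s$ when $r>\sqrt h$. This proves \eqref{conf2}. After a translation taking $z_1$ to the origin, all the balls lie in $B(0,1)$.

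\medskip
\emph{Step 5: the set.}
Let $\mathcal B_0=\{B(0,1)\}$. For $k\ge1$ we form $\mathcal B_k$ by replacing each $B(z,\rho)\in\mathcal B_{k-1}$ with its children: the images under $y\mapsto z+\rho y$ of the balls given by Step 4 for $M'=M+1/k$. Define
$$F=\bigcap_{k=0}^\infty\bigcup_{B\in\mathcal B_k}B.$$
Write $\rho(B)$ for the radius of $B$. By \eqref{conf1} there is a probability measure $\mu$ with support $F$ such that $\mu(B)=\rho(B)^s$ for each ball $B$ of the construction. Also by \eqref{conf1}, $\diam(F\cap B)\le\rho(B)$. Covering $F\cap B$ with its intersections with the balls of later generations, we get $\Ha^s(F\cap B)\le\rho(B)^s$. In particular $\Ha^s(F)\le1$.

Let $x\in F$ and $r>0$. Every ball has at least two children, so $F$ has no isolated points. Hence there is a largest $k$ such that $F\cap B(x,r)$ lies in a single ball $B\in\mathcal B_k$. Then $B(x,r)$ meets at least two children of $B$, and \eqref{conf2} gives, after scaling,
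$$\max\{\mu(B(x,r)),\ \Ha^s(F\cap B(x,r))\}\le\Big(M+\frac1{k+1}\Big)r^s.$$
Thus $M_s(\mu)\le M+1$, and $\Ha^s(F)>0$ by \eqref{mass}. Since $k\to\infty$ as $r\to0$, we also get $\Theta^{*s}(F,x)\le2^{-s}M$ for every $x\in F$. Together with Step 1 this proves the theorem.
\end{proof}

\begin{theorem}\label{low}
If $\sigma(s,n)=2^{-s}$, then $s\le n-1$ and $s\le(n+1)/2$.
\end{theorem}

\begin{proof}
By Theorem \ref{formula} and Lemma \ref{compact} there is $\nu\in\mathcal P_n$ with $M_s(\nu)=1$. Let $S=\spt\nu$. For $x\in S$ and $0<\epsilon<1$,
\begin{equation}\label{far}
\nu(\{y:|x-y|>1-\epsilon\})\ge1-(1-\epsilon)^s>0.
\end{equation}
By compactness there is $y\in S$ with $|x-y|=1$. The convex hull of $S$ is contained in $B(y,1)$, so $x$ is a boundary point of this convex hull. The boundary of a compact convex set in $\R^n$ has Hausdorff dimension at most $n-1$, whereas $\Ha^s(S)\ge1$ by \eqref{mass}. Hence $s\le n-1$, and in particular $n\ge2$.

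Suppose that $s>(n+1)/2$. Since $M_s(\nu)<\infty$, the integral $\iint|x-y|^{-t}\,d\nu x\,d\nu y$ is finite for $0<t<s$, so Theorem \ref{MS} applies. The continuous density it provides vanishes on $(1,\infty)$, and therefore at $1$. Thus
$$(\nu\times\nu)(\{(x,y):|x-y|>1-\epsilon\})=o(\epsilon)\quad\text{as }\epsilon\to0.$$
This contradicts \eqref{far} integrated with respect to $\nu$.
\end{proof}

\begin{theorem}\label{variance}
If $2\le s<n$, then
$$\big(2^s\sigma(s,n)\big)^{1+4/s}>\frac{s^2}{5.29\,n}.$$
In particular, $\sigma(s,n)>2^{-s}$ when $s\ge2.3\sqrt n$.
\end{theorem}

\begin{proof}
Put $m=s/2$ and $M=M(s,n)=2^s\sigma(s,n)$. Take $\nu\in\mathcal P_n$ with $M_s(\nu)=M$ and with barycentre at the origin. Let $X$ and $Y$ be independent random vectors with law $\nu$, and let $Z=|X-Y|^2$. Then
\begin{equation}\label{Z}
0\le Z\le1,\qquad\E Z=2\E|X|^2,\qquad\PP(Z\le u)\le Mu^m\quad\text{for }u\ge0.
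\end{equation}
It follows that
$$\E Z\ge\int_0^{M^{-1/m}}(1-Mu^m)\,du=\frac m{m+1}M^{-1/m}.$$

We bound the variance of $Z$ from below by the trace argument behind Welch's bound \cite{W}. Let $\Sigma$ be the covariance matrix of $X$. Since $\E X=0$, the variable $\langle X,Y\rangle$ has mean zero and is uncorrelated with $|X|^2+|Y|^2$. Hence
\begin{equation}\label{varlow}
\Var Z\ge4\E\langle X,Y\rangle^2=4\tr(\Sigma^2)\ge\frac{4(\tr\Sigma)^2}n=\frac{(\E Z)^2}n\ge\frac{m^2M^{-2/m}}{n(m+1)^2}.
\end{equation}

For an upper bound let $K=1-Z$, $b=0.64$ and $a=b/(m+1)<1/2$. As $0\le K\le1$,
$$(K-a)^2\le a^2+\int_{2a}^12(u-a)\mathbf 1_{\{K\ge u\}}\,du.$$
By \eqref{Z}, $\PP(K\ge u)\le M(1-u)^m$ for $0\le u\le1$. Taking expectations and using $M\ge1$, we obtain
\begin{align*}
\Var Z\le\E(K-a)^2&\le a^2+M\Big(\frac{2a(1-2a)^{m+1}}{m+1}+\frac{2(1-2a)^{m+2}}{(m+1)(m+2)}\Big)\\
&\le\frac M{(m+1)^2}\big(b^2+2(b+1)e^{-2b}\big).
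\end{align*}
The last bracket equals $1.3215\ldots<5.29/4$. Comparison with \eqref{varlow} gives $M^{1+2/m}>4m^2/(5.29\,n)$, as required. The last assertion follows because $5.29=2.3^2$.
\end{proof}

\begin{theorem}\label{gauss}
For $0<s<n$ we have $2^s\sigma(s,n)\ge\frac14e^{s^2/(18n)}$. If $s\ge3\sqrt n$, then also $2^s\sigma(s,n)\ge e^{s^2/(36n)}$.
\end{theorem}

\begin{proof}
Let $m$, $M$, $\nu$, $X$ and $K$ be as in the previous proof, and put $t=s/4=m/2$. By \eqref{Z}, which holds for all $s$, we have $\PP(K\ge u)\le Me^{-mu}$ for $u\ge0$. Hence
\begin{equation}\label{expup}
\E e^{tK}=\int_0^\infty\PP(e^{tK}\ge v)\,dv\le\int_0^\infty\min\{1,Mv^{-2}\}\,dv=2\sqrt M.
\end{equation}

For the opposite estimate we use a positive definite kernel, as is customary for spherical codes \cite{DGS}. The bilinear form
$$J(\mu_1,\mu_2)=\iint e^{-t|x-y|^2}\,d\mu_1x\,d\mu_2y$$
on finite signed measures is positive semidefinite, because the Gaussian has a positive Fourier transform. Let $w=t/n<1/4$, define $c>0$ by $w=c/(1+c)$, and let $\gamma$ be the centred Gaussian probability measure with covariance $\frac c{2t}I$. Direct integration gives $J(\gamma,\gamma)=(1+2c)^{-n/2}$ and
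$$J(\nu,\gamma)=(1+c)^{-n/2}\,\E e^{-t|X|^2/(1+c)}\ge(1+c)^{-n/2}e^{-t/(2+2c)},$$
where we used Jensen's inequality and $\E|X|^2\le1/2$. By the Cauchy--Schwarz inequality for $J$,
$$\E e^{tK}=e^tJ(\nu,\nu)\ge e^t\,\frac{J(\nu,\gamma)^2}{J(\gamma,\gamma)}\ge(1-w^2)^{n/2}e^{tw}.$$
Since $-\log(1-w^2)\le\frac{16}{15}w^2$ and $tw=nw^2=s^2/(16n)$, the right-hand side is at least $\exp(7s^2/(240n))$. Combining this with \eqref{expup}, we get
$$M\ge\tfrac14e^{7s^2/(120n)}\ge\tfrac14e^{s^2/(18n)}.$$

Now suppose that $q=s^2/n\ge9$. If $q\ge50$, then $\log M\ge q/18-\log4\ge q/36$. If $9\le q\le50$, we note that $s>q\ge9$, so Theorem \ref{variance} gives $\log M\ge\frac23\log(q/5.29)$. This concave function of $q$ exceeds $q/36$ at $q=9$ and at $q=50$, and hence on the whole interval.
\end{proof}

\section{Examples}

By Theorem \ref{formula}, every $\nu\in\mathcal P_n$ yields a compact $s$-set in $\R^n$ with upper density at most $2^{-s}M_s(\nu)$, so it is enough to exhibit measures. Example \ref{circle} recovers the known case $s\le1$. Example \ref{proj} shows that $2^{-s}$ is attained for every $s$, and Example \ref{product} shows that the exponent in Theorem \ref{gauss} has the right order.

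\begin{ex}\label{circle}
For $0<s\le1$ there is a compact $s$-set in $\R^2$ with upper density $2^{-s}$ almost everywhere.
\end{ex}

Indeed, normalized length measure $\nu$ on a circle of diameter one satisfies
$$\nu(B(x,r))=\frac2\pi\arcsin r\le r\le r^s\quad\text{for }x\in\spt\nu,\ 0<r\le1.$$

\begin{ex}\label{proj}
Let $d$ be a positive integer and $0<s\le2d$. There is a compact $s$-set $F\subset\R^{d(d+2)}$ such that $\Theta^{*s}(F,x)\le2^{-s}$ for all $x\in F$, with equality for $\Ha^s$ almost all $x\in F$.
\end{ex}

We use the standard embedding of complex projective space by rank one projections. See \cite{CHS} for embeddings of this kind; the real version also underlies the counterexample of Kahn and Kalai \cite{KK} to Borsuk's conjecture.

The Hermitian $(d+1)\times(d+1)$ matrices of trace $1/\sqrt2$, with the Hilbert--Schmidt distance, form a Euclidean affine space of real dimension $(d+1)^2-1=d(d+2)$. For a unit vector $u\in\mathbb C^{d+1}$, the matrix $P(u)=uu^*/\sqrt2$ belongs to this space, and
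$$|P(u)-P(v)|^2=1-|\langle u,v\rangle|^2\le1.$$
Let $\nu_d$ be the image under $P$ of the uniform probability measure on the unit sphere of $\mathbb C^{d+1}$. Then $\nu_d\in\mathcal P_{d(d+2)}$.

A uniform unit vector $v$ is obtained by normalizing a vector of independent standard complex Gaussians, whose squared moduli are independent exponential variables. So $(|v_1|^2,\dots,|v_{d+1}|^2)$ is uniformly distributed on the standard $d$-simplex. The part of this simplex where the first coordinate is at least $1-r^2$ is a copy of the simplex scaled by $r^2$. By unitary invariance,
\begin{equation}\label{exact}
\nu_d(B(x,r))=r^{2d}\quad\text{for }x\in\spt\nu_d,\ 0<r\le1.
\end{equation}
Thus $M_s(\nu_d)=1$ for $s\le2d$, and Theorem \ref{formula} gives $F$. Taking $d=\lceil s/2\rceil$ proves \eqref{mainA}.

We can now also prove \eqref{mainB}. For $n\ge2$ the set $\{s:M(s,n)=1\}$ contains $(0,1]$ by Example \ref{circle} and is contained in $(0,n-1]$ by Theorem \ref{low}. As $M(s,n)$ is non-decreasing and lower semicontinuous in $s$, this set is an interval $(0,s_n]$. In particular $s_2=1$. The upper bound in \eqref{mainB} follows from Theorems \ref{low} and \ref{variance}. The lower bound is trivial for $n=2$, and for $n\ge3$ it follows from Example \ref{proj} with $d=\lfloor\sqrt{n+1}\rfloor-1$. For $n=3$ both bounds equal $2$.

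\begin{rem}
If a Radon measure $\mu$ satisfies $\limsup_{r\to0}(2r)^{-s}\mu(B(x,r))\le\lambda$ for all $x\in A$, then $\mu(A)\le2^s\lambda\Ha^s(A)$; see \cite{M1}, Theorem 6.9. Taking $A=F$ from Example \ref{proj}, $\mu=\Ha^s|_F$ and $\lambda=2^{-s}$ shows that the factor $2^s$ in this inequality is also best possible for every $s$.
\end{rem}

\begin{ex}\label{product}
For $3\sqrt n\le s<n$ there is a compact $s$-set $F\subset\R^n$ such that $\Theta^{*s}(F,x)\le2^{-s}e^{4s^2/n}$ for all $x\in F$.
\end{ex}

For positive integers $k$ and $d$, let $\nu$ be the image of the $k$-fold product $\nu_d\times\dots\times\nu_d$ under $x\mapsto x/\sqrt k$. Then $\nu\in\mathcal P_{kd(d+2)}$. If $x\in\spt\nu$ and $Y$ has law $\nu$, then by \eqref{exact}
$$|x-Y|^2=\frac{Z_1+\dots+Z_k}k,$$
where the $Z_i$ are independent and $\PP(Z_i\le u)=u^d$ for $0\le u\le1$. In particular $\E Z_i^{-d/2}=2$. Markov's inequality and the inequality of arithmetic and geometric means give
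$$\nu(B(x,r))\le r^{kd}\,\E|x-Y|^{-kd}\le r^{kd}\prod_{i=1}^k\E Z_i^{-d/2}=2^kr^{kd}.$$
Consequently,
\begin{equation}\label{kd}
M(s,n)\le2^k\quad\text{if}\quad s\le kd\quad\text{and}\quad n\ge kd(d+2).
\end{equation}

Now let $3\sqrt n\le s<n$. If $s\ge n/5$, then $M(s,n)\le2^s\le2^{5s^2/n}$ by \eqref{trivial}. If $s<n/5$, choose
$$d=\Big\lfloor\frac{9n}{10s}\Big\rfloor-2,\qquad k=\lceil s/d\rceil.$$
From $n/s>5$ we get $d\ge3n/(10s)>1$, and from $s^2\ge9n$ we get $d\le s/10$. Therefore
$$s\le kd\le\frac{11s}{10},\qquad kd(d+2)\le\frac{11s}{10}\cdot\frac{9n}{10s}<n,\qquad k\le\frac{10s^2}{3n}+1\le\frac{5s^2}n.$$
By \eqref{kd} we again have $M(s,n)\le2^{5s^2/n}$. Since $2^5<e^4$, Theorem \ref{formula} gives the required set. Together with Theorem \ref{gauss} this proves \eqref{mainC}.

\end{document}
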